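\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\KL}{\mathcal{D}_{\mathrm{KL}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Parallel Sampling via Stopped Rejection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Baronio, Chen, Haqi, Koehler, Li and Vuong proved that $\widetilde O(\sqrt n)$ parallel rounds suffice to sample from an $n$-dimensional distribution, given either its conditional marginals or, for bounded support, its conditional means under Gaussian noise. We give a short proof of both theorems, with better bounds. On $[q]^n$ we sample exactly in $O(\sqrt{n\log q})$ expected rounds from $O(n)$ marginals, which saves a factor $\log^3 n$ in rounds and $\log n$ in queries. For diffusion, the fourth power of a logarithm in the round bound becomes a first power.

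The algorithm is one loop of ordinary rejection sampling. It draws two candidates for each position, cuts the draft as soon as either would make the likelihood ratio exceed $4$, and swaps the last two candidates. Every attempt then succeeds with probability exactly $1/4$. There is no recursion and no residual distribution, and the analysis needs no stochastic calculus.
\end{abstract}

\section{Introduction}

The classical reduction from sampling to counting builds a sample one variable at a time \cite{JVV86}. Autoregressive and diffusion models work in the same way, with a trained network in place of the counting algorithm. This paper is about running the reduction in parallel. An algorithm submits a batch of oracle queries in each \emph{round}, and we count both rounds and queries. We consider two oracles, under the names given to them in \cite{ABC26}.

\paragraph{Autoregressive generation.} Let $\mu$ be a distribution on $[q]^n$, where $q\ge2$, and let $W\sim\mu$. A query to the \emph{coordinate denoiser} returns one probability $\P[W_i=w_i\mid W_S=w_S]$, for any $S\subseteq[n]$ and $i\notin S$. Sampling the coordinates one after another takes $n$ rounds.

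\paragraph{Denoising diffusion.} Let $\mu$ be a distribution on $\R^n$ and let $W\sim\mu$. The \emph{Gaussian denoiser} returns
\begin{equation}\label{eq:f}
f(t,x)=\frac{\E\bigl[W\exp(\langle W,x\rangle-t\norm{W}^2/2)\bigr]}{\E\bigl[\exp(\langle W,x\rangle-t\norm{W}^2/2)\bigr]}.
\end{equation}
This is the mean of $W$ given that $tW+\Normal(0,tI)$ equals $x$. The usual sampler follows the drift $f$ in small steps. The number of steps is nearly linear in $n$ \cite{BDDD24}.

\medskip
Anari, Baronio, Chen, Haqi, Koehler, Li and Vuong \cite{ABC26} showed that $\widetilde O(\sqrt n)$ rounds are enough for both oracles. We reprove their two main theorems in the following stronger forms.

\begin{theorem}[Any-order autoregressive oracles]\label{thm:intro-ar}
There is an algorithm that samples exactly from any $\mu$ on $[q]^n$, using in expectation $O(\sqrt{n\log q})$ rounds and $O(qn)$ queries to the coordinate denoiser.
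\end{theorem}

The bounds in \cite{ABC26} are $O(\sqrt{n\log q}\,\log^3 n)$ rounds and $O(qn\log n)$ queries. As there, the factor $q$ disappears if the oracle can also draw a sample from a marginal (Theorem~\ref{thm:ar}). A tail bound on the number of rounds follows with little extra work (Corollary~\ref{cor:tail}).

\begin{theorem}[Denoising diffusion oracles]\label{thm:intro-diff}
Suppose that $\mu$ is supported within distance $R$ of its mean, and let $\epsilon,\delta>0$. There is an algorithm whose output is within total variation distance $\epsilon$ of $\mu*\Normal(0,\delta I)$, and which uses $O(\sqrt n\,\log(3+R^2/\delta))$ rounds of queries to the Gaussian denoiser in expectation.
\end{theorem}

The bound in \cite{ABC26} is $O(\sqrt n\log^4\frac{nR}{\epsilon\delta})$ rounds. Theorem~\ref{thm:diff} recovers their query bound as well. The oracles are exact, as they are in the theorems of \cite{ABC26}. That paper also has remarks on inexact oracles, which we do not treat.

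\subsection{Related work}

Speculative decoding \cite{LKM23,CBI23} drafts several steps cheaply and verifies them in parallel, accepting them one at a time. Anari, Gao and Rubinstein \cite{AGR24} drafted from the product of the current marginals, in a random order. They obtained $\widetilde O(n^{2/3})$ rounds and proved a lower bound of $\widetilde\Omega(n^{1/3})$. For diffusion, drafting with a frozen drift is due to \cite{DGGD25,HDSA25}.

The closest work is \cite{ABC26}, and we know of no other proof of its theorems. Its insight, which we keep, is that verifying a whole sequence at once brings the exponent down to $1/2$. When a draft is rejected, its algorithm samples a residual distribution by running geometrically growing batches of recursive calls over a tree. The analysis must control the slowest call in each batch. It also needs a new pinning lemma for each level of the tree and, for diffusion, It\^o calculus. We use the same drafts, and the same idea of paying for a change of measure with the radius $R$, but none of this machinery.

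Block verification \cite{SML24}, adapted to diffusion in \cite{SHDD26}, commits a prefix of random length without recursion, as we do. It needs the mass of a residual distribution at every position, which on $[q]$ means reading whole marginals. The round bound in \cite{SHDD26} has exponent $2/3$. Rejection sampling from product proposals for masked diffusion is studied in \cite{ZLDG26}.

Several of our ingredients are old. An auxiliary sample and a swap, with a cross ratio like \eqref{eq:ell}, appear in the exchange algorithm \cite{MGM06}. Stopping a path to keep a rejection ratio bounded is used in the exact simulation of diffusions \cite{CH13}. The second step of Lemma~\ref{lem:blocks} is a discrete Hellinger-process estimate, in the spirit of \cite{JS03}. Telescoping entropies along a random order is the pinning argument of \cite{Mon08,RT12}, also used in \cite{AGR24}. The geometric time grid follows \cite{BDDD24}, and the discrete-time comparison in Lemma~\ref{lem:disc} is close to \cite{RP25}. What we add is the symmetric stopping rule with its swap, and the resulting analysis.

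\subsection{Techniques}

Rejection sampling needs a bound on the ratio of the target density to the draft density. It is natural to enforce one by cutting the draft when the running ratio gets large. The trouble is the last step, which can overshoot by any amount. Dropping that step, or redrawing it, biases the sample, because the decision to cut depended on it.

We therefore draw two candidates for each position. One comes from the draft distribution. The other comes from the true conditional distribution given the drafted prefix, so these too can be drawn in parallel. We cut when \emph{either} candidate would make the ratio too large. This rule does not depend on which candidate is which, so we may swap the last two. After the swap the last step has exactly the right density, and the overshoot drops out of the ratio.

It remains to count the blocks that get committed. With drafts of length $m$, about $n/m$ blocks run to their full length. Each early cut uses up, in expectation, a constant amount of KL divergence between target and draft (Lemma~\ref{lem:blocks}). A draft is never more than $m$ steps out of date, so on $[q]^n$ the total divergence is at most $m\log q$ (Lemma~\ref{lem:stale}). Balancing $n/m$ against $m\log q$ gives Theorem~\ref{thm:intro-ar}.

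\section{Preliminaries}

Logarithms are natural, $z_+=\max\{z,0\}$, and $x_{\le a}=(x_1,\dots,x_a)$. Densities and integrals are with respect to counting measure on $[q]$ or Lebesgue measure on $\R^n$. We write $H$ for entropy.

We use the chain rule for KL divergence, Pinsker's inequality $\dTV\le\sqrt{\KL/2}$, and Gibbs' inequality $\E_p[-\log p]\le\E_p[-\log g]$. Jensen's inequality, applied to $\int\sqrt{pg}=\E_p\exp(\frac12\log\frac gp)$, gives
\begin{equation}\label{eq:jensen}
\Bigl(\int\sqrt{pg}\Bigr)^2\ge e^{-\KL(p\|g)}\ge1-\KL(p\|g).
\end{equation}

Section~\ref{sec:diff} needs two more standard facts. Doob's inequality says that $\E\max_{j\le k}\norm{M_j}^2\le4\,\E\norm{M_k}^2$ for a martingale $(M_j)$ in $\R^n$. The Gaussian logarithmic Sobolev inequality \cite{Gro75} says that, for $\gamma=\Normal(c,hI)$ and any smooth positive density $\rho$,
\begin{equation}\label{eq:lsi}
\KL(\rho\|\gamma)\le\tfrac h2\,\E_\rho\norm{\nabla\log(\rho/\gamma)}^2 .
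\end{equation}

\section{Stopped rejection sampling}

We want to sample a sequence $X=(X_1,\dots,X_N)$ with conditional densities $p_k(\cdot\mid x_{<k})$. For $0\le a<k\le N$ we also have a \emph{draft density} $g_k(\cdot\mid x_{\le a})$, which looks only at the first $a$ entries. Fix a draft length $m\ge1$.

Suppose that $x_{\le a}$ has been committed, and let $b=\min\{a+m,N\}$. Consider pairs $(u_k,v_k)$ for $k=a+1,a+2,\dots$, where the entries $u_k$ continue the sequence and the entries $v_k$ are auxiliary. Abbreviate
\[
p_k=p_k(\cdot\mid x_{\le a},u_{a+1},\dots,u_{k-1}),\qquad g_k=g_k(\cdot\mid x_{\le a}),
\]
and define
\begin{equation}\label{eq:ell}
\ell_k=\frac{p_k(u_k)\,g_k(v_k)}{g_k(u_k)\,p_k(v_k)}\in[0,\infty],\qquad
\Lambda_k=\ell_{a+1}\cdots\ell_k,\qquad \Lambda_a=1 .
\end{equation}
Below, each pair is drawn from $p_k\otimes g_k$ or from $g_k\otimes p_k$, so the case $0/0$ has probability zero.

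\begin{definition}[Alarms and blocks]
There is an \emph{alarm} at $k$ if $\Lambda_{k-1}\max\{\ell_k,1/\ell_k\}>4$. Let $\tau$ be the position of the first alarm in $(a,b]$, or $b$ if there is none. The pairs up to and including position $\tau$ form a \emph{block}.
\end{definition}

Blocks have two properties.
\begin{itemize}
\item[(A)] For $a<k<\tau$ we have $0<\ell_k<\infty$ and $0<\Lambda_k\le4$. This follows by induction, since there is no alarm at $k$.
\item[(B)] Swapping $u_\tau$ and $v_\tau$ only inverts $\ell_\tau$. So the result is again a block, with the same $\tau$ and the same $\Lambda_{\tau-1}$.
\end{itemize}

\begin{alg}\label{alg}
Start with $a=0$, and repeat the following \emph{attempt} until $a=N$. Then return $x$.
\begin{enumerate}
\item Draw $u_k\sim g_k$ for all $k\in(a,b]$, in parallel.
\item Draw $v_k\sim p_k$ for all $k\in(a,b]$, in parallel.
\item Compute the ratios $\ell_k$ in parallel, and find $\tau$.
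\item With probability $\Lambda_{\tau-1}/4$, \emph{accept}: swap $u_\tau$ and $v_\tau$, append $u_{a+1},\dots,u_\tau$ to $x$, and set $a\gets\tau$.
\end{enumerate}
\end{alg}

A drafted prefix can have probability zero, here as in \cite{ABC26}. By (A) this affects $p_k$ only for $k>\tau$, and those values are never used. The oracle may answer such queries arbitrarily.

\subsection{Correctness}

\begin{definition}[Ideal process]
Given $x_{\le a}$, draw $(u_k,v_k)\sim p_k\otimes g_k$ sequentially for $k=a+1,a+2,\dots$ until a block is complete. Append $u_{a+1},\dots,u_\tau$ to $x$, set $a\gets\tau$, and repeat until $a=N$.
\end{definition}

The ideal process draws each entry of $x$ from its true conditional distribution, given all the earlier pairs. Its output therefore has the law of $X$.

\begin{lemma}\label{lem:correct}
Given the committed prefix, an attempt accepts with probability exactly $1/4$. Conditioned on acceptance, its block after the swap is distributed as a block of the ideal process. In particular, the output of Algorithm~\ref{alg} has the law of $X$.
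\end{lemma}

\begin{proof}
Fix a block $(u_k,v_k)_{a<k\le t}$. The ideal process generates it with density $\prod_{a<k\le t}p_k(u_k)g_k(v_k)$. By (B), the algorithm holds this block after the swap exactly when it drew $(u_k,v_k)$ at each position $k<t$ and $(v_t,u_t)$ at position $t$. So it draws and accepts this block with density
\[
\Bigl(\prod_{a<k<t}g_k(u_k)p_k(v_k)\Bigr)\,g_t(v_t)\,p_t(u_t)\cdot\frac{\Lambda_{t-1}}4
=\frac14\prod_{a<k\le t}p_k(u_k)g_k(v_k).
\]
Here (A) ensures that $\Lambda_{t-1}/4$ is a probability and that the cancelled factors are nonzero. Integrating over all blocks gives the acceptance probability $1/4$, and the conditional law follows.
\end{proof}

\subsection{Speculation scheme from the coordinate denoiser}\label{sec:scheme-ar}

Choose a uniformly random permutation $\sigma$ of $[n]$ once, at the start. Let $N=n$ and $X_k=W_{\sigma(k)}$, where $W\sim\mu$. Let $g_k(\cdot\mid x_{\le a})$ be the law of $X_k$ given $X_{\le a}=x_{\le a}$. Every $p_k$ and $g_k$ is then a conditional marginal of $\mu$.

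As in \cite{ABC26}, a \emph{density query} returns one value of such a marginal, and a \emph{sampling query} returns one sample from it. An attempt takes three rounds, with at most $2m$ sampling queries and $4m$ density queries.

\subsection{Speculation scheme from the Gaussian denoiser}\label{sec:scheme-diff}

Fix times $0=t_0<\dots<t_N$ and let $h_k=t_k-t_{k-1}$. For a sequence $x$ of vectors in $\R^n$, write $f_k=f(t_k,x_1+\dots+x_k)$. Set
\[
p_k(\cdot\mid x_{<k})=\Normal(h_kf_{k-1},h_kI),\qquad g_k(\cdot\mid x_{\le a})=\Normal(h_kf_a,h_kI).
\]
Thus $X$ is the sequence of increments of the Euler--Maruyama sampler, and the draft freezes the drift. An attempt takes two rounds and at most $m+1$ queries: first $f_a$, and then the drifts along the draft.

\section{Runtime analysis}

Let $K$ be the number of blocks in the ideal process. By Lemma~\ref{lem:correct}, Algorithm~\ref{alg} makes $4\,\E K$ attempts in expectation. So we only need to study the ideal process.

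Let $a(k)$ be the value of $a$ while position $k$ is drawn, so that $(k-m)_+\le a(k)<k$. Put
\[
D_k=\KL\bigl(p_k(\cdot\mid X_{<k})\,\big\|\,g_k(\cdot\mid X_{\le a(k)})\bigr).
\]

\begin{lemma}\label{lem:blocks}
$\displaystyle \E K\le\lceil N/m\rceil+16\sum_{k=1}^N\E D_k$.
\end{lemma}

\begin{proof}
A block without an alarm has length $m$ or ends at $N$, so there are at most $\lceil N/m\rceil$ such blocks. It suffices to show that, conditioned on the history up to the start of any block,
\begin{equation}\label{eq:alarm}
\P[\text{the block has an alarm}]\le2\,\P[\Lambda_\tau>4]\le16\,\E\sum_{a<k\le\tau}D_k ,
\end{equation}
and then to sum over the blocks. For both inequalities, condition on a history in which the block has reached position $k$. Then $p=p_k$, $g=g_k$ and $\Lambda=\Lambda_{k-1}\in(0,4]$ are fixed, and $(u_k,v_k)\sim p\otimes g$.

\emph{Step 1.} Let $A=\{(u,v):\Lambda\,p(u)g(v)>4\,g(u)p(v)\}$. An alarm at $k$ means that $(u_k,v_k)\in A$ or $(v_k,u_k)\in A$. On $A$ we have $g(u)p(v)\le p(u)g(v)$, so the second event is no more likely than the first. The first event says that $\Lambda_k>4$, and it forces $\tau=k$. Summing over $k$ gives the first inequality in \eqref{eq:alarm}.

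\emph{Step 2.} Let $r=\ell_k^{-1/2}$. Then $\E r^2\le\iint g(u)p(v)=1$, and $\E r=(\int\sqrt{pg})^2\ge1-D_k$ by \eqref{eq:jensen}. Consider the potential $\psi_k=(1-\Lambda_k^{-1/2})_+^2$. With $c=\min\{1,\Lambda^{-1/2}\}$ we have $\psi_{k-1}=(1-c)^2$ and $\psi_k\le(1-cr)^2$. Hence
\[
\E\psi_k\le1-2c(1-D_k)+c^2\le\psi_{k-1}+2D_k .
\]
Since $\psi_a=0$, summing over $k$ gives $\E\psi_\tau\le2\,\E\sum_{a<k\le\tau}D_k$. Finally, $\Lambda_\tau>4$ implies $\psi_\tau>1/4$, so Markov's inequality gives the second inequality in \eqref{eq:alarm}.
\end{proof}

\section{Parallelizing any-order autoregressive sampling}

\begin{theorem}\label{thm:ar}
Run Algorithm~\ref{alg} with the scheme of Section~\ref{sec:scheme-ar} and $m=\lceil\sqrt{n/(16\log q)}\,\rceil$. It samples exactly from $\mu$. In expectation it uses at most $12+96\sqrt{n\log q}$ rounds, and at most $96n$ density and sampling queries.
\end{theorem}

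\begin{corollary}\label{cor:tail}
For $0<\epsilon<1$, the algorithm finishes within $O(\sqrt{n\log q}\,\log(2/\epsilon))$ rounds with probability at least $1-\epsilon$.
\end{corollary}

\begin{remark}
A sampling query can be simulated by one round of $q$ density queries, so Theorem~\ref{thm:ar} implies Theorem~\ref{thm:intro-ar}. Apart from its queries, an attempt computes prefix products and finds the first alarm. On a PRAM this takes logarithmic depth and $O(m)$ arithmetic operations.
\end{remark}

The start $a(k)$ of the current block is random, and it depends on the sample. The next lemma shows that this costs nothing, because updating a forecast never increases its expected loss.

\begin{lemma}\label{lem:stale}
For every fixed $\sigma$ and every $k$,
\[
\E D_k\le H(X_k\mid X_{\le(k-m)_+})-H(X_k\mid X_{<k}).
\]
\end{lemma}

\begin{proof}
Let $i=(k-m)_+$, and let $\mathcal F_j$ be generated by the first $j$ pairs of the ideal process. For $j<k$, let $\pi_j$ be the law of $X_k$ given $X_{\le j}$. This is also the law of $X_k$ given $\mathcal F_j$.

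Define forecasts of $X_k$ as follows. Start with $\hat\pi_i=\pi_i$. For $i<j<k$, let $\hat\pi_j=\pi_j$ if a block ends at $j$, and let $\hat\pi_j=\hat\pi_{j-1}$ otherwise. Since $a(k)\ge i$, the last forecast is $\hat\pi_{k-1}=\pi_{a(k)}$.

Whether a block ends at $j$ is determined by $\mathcal F_j$. So Gibbs' inequality, applied conditionally on $\mathcal F_j$, gives $\E[-\log\hat\pi_j(X_k)]\le\E[-\log\hat\pi_{j-1}(X_k)]$. Therefore
\[
\E[-\log\pi_{a(k)}(X_k)]\le\E[-\log\pi_i(X_k)]=H(X_k\mid X_{\le i}).
\]
The left side equals $\E D_k+H(X_k\mid X_{<k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ar}]
Exactness is Lemma~\ref{lem:correct}. For $j<k$, the average of $H(X_k\mid X_{\le j})$ over $\sigma$ does not depend on $k$, by symmetry. Call it $H_j$, and note that $0\le H_j\le\log q$. Averaging Lemma~\ref{lem:stale} over $\sigma$ gives
\[
\sum_{k=1}^n\E D_k\le\sum_{k=1}^nH_{(k-m)_+}-\sum_{j=0}^{n-1}H_j\le(m-1)\log q ,
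\]
because the terms with $k\ge m$ cancel against terms of the second sum. By Lemma~\ref{lem:blocks}, for every $m\ge1$,
\begin{equation}\label{eq:K}
\E K\le\lceil n/m\rceil+16(m-1)\log q .
\end{equation}
Our choice of $m$ gives $\E K\le1+8\sqrt{n\log q}$. It also gives $m\,\E K\le4n$, since $m\le n$ and $m(m-1)\le2(m-1)^2\le n/(8\log q)$. There are $4\,\E K$ attempts in expectation, and each takes three rounds and at most $6m$ queries.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
After any fixed number of attempts, condition on which of them accepted, on the accepted blocks, and on $\sigma(1),\dots,\sigma(a)$. By Lemma~\ref{lem:correct}, the probability of this history does not depend on the rest of $\sigma$, which is therefore still uniform. So the rest of the run is the same algorithm, with the same $m$, on a conditional distribution with at most $n$ coordinates. By \eqref{eq:K}, it makes at most $B=4+32\sqrt{n\log q}$ attempts in expectation. By Markov's inequality, it ends within $\lceil2B\rceil$ attempts with probability at least $1/2$. Apply this $\lceil\log_2(1/\epsilon)\rceil$ times.
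\end{proof}

\section{Parallelizing denoising diffusion}\label{sec:diff}

\begin{theorem}\label{thm:diff}
Let $\mu$ be supported within distance $R$ of its mean. Let $\delta>0$, $0<\epsilon\le1$ and $L=\log(3+R^2/\delta)$. There is an algorithm whose output is within total variation distance $\epsilon$ of $\mu*\Normal(0,\delta I)$. In expectation it uses $O(L\sqrt n)$ rounds and $O(nL^2/\epsilon^2+R^4/\delta^2)$ queries to the Gaussian denoiser.
\end{theorem}

\begin{remark}
This implies Theorem~\ref{thm:intro-diff}. The query bound in \cite{ABC26} is $O(\max\{n/\epsilon^2,R^2/\delta,R^4/\delta^2\}\log^2\frac{nR}{\epsilon\delta})$. For $\delta\le1$ we have $L\le2\log(2+R/\delta)$, so both of our bounds are at least as strong as the ones there. Rescaling $\mu$ shows that the problem depends on $R$ and $\delta$ only through $R^2/\delta$.
\end{remark}

Replace $R^2$ by $R^2+2\delta$. This does not change the order of the claimed bounds, and now $L=\log(1+R^2/\delta)\ge1$. Set
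\[
N=\Bigl\lceil\max\Bigl\{\frac{3nL^2}{\epsilon^2},\frac{R^4}{\delta^2}\Bigr\}\Bigr\rceil,\qquad
m=\Bigl\lceil\frac N{L\sqrt n}\Bigr\rceil,\qquad
\eta=e^{L/N}-1,\qquad
t_k=\frac{(1+\eta)^k-1}{R^2}.
\]
Then $t_N=1/\delta$, $\eta\le2L/N$ and $m\le2N/(L\sqrt n)$. The step sizes satisfy $h_k=\eta(t_{k-1}+R^{-2})$ and $h_{k+1}=(1+\eta)h_k$. We run Algorithm~\ref{alg} with the scheme of Section~\ref{sec:scheme-diff} and output $\delta(x_1+\dots+x_N)$.

Let $Q$ be the law of the Euler--Maruyama increments, which the algorithm samples exactly. We compare it with the law $P$ of the sequence
\[
X_k=h_kW+\sqrt{h_k}\,G_k,\qquad W\sim\mu,\quad G_k\sim\Normal(0,I),\quad\text{all independent}.
\]
Under $P$, the vector $\delta(X_1+\dots+X_N)$ has law $\mu*\Normal(0,\delta I)$. Bayes' rule and \eqref{eq:f} give $f_k=\E_P[W\mid X_{\le k}]$, so $(f_k)$ is a martingale under $P$. Define
\[
d_k=\E_P\norm{f_k-f_{k-1}}^2,\qquad \Delta=\sum_{k=1}^Nh_kd_k .
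\]
The single quantity $\Delta$ controls both the error and the number of rounds.

\begin{lemma}\label{lem:disc}
$2\,\KL(P\|Q)\le\Delta\le10\,nL^2/N$.
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $X_k$ given $X_{<k}$ under $P$. It is a mixture of the densities $\Normal(h_kw,h_kI)$, with $w$ drawn from the posterior of $W$. Differentiating under the integral gives $\nabla\log\rho(x_k)=f_k-x_k/h_k$, while $\nabla\log p_k(x_k)=f_{k-1}-x_k/h_k$. So \eqref{eq:lsi} gives $\E_P\KL(\rho\|p_k)\le h_kd_k/2$, and the chain rule proves the first inequality.

For the second, let $V_k=\E_P\norm{W-f_k}^2$, so that $d_k=V_{k-1}-V_k$. The conditional mean $f_k$ estimates $W$ at least as well as $\E W$ does, and for $k\ge1$ at least as well as $(X_1+\dots+X_k)/t_k$ does. Hence $V_k\le R^2$ and $t_kV_k\le n$. It follows that $h_1V_0\le\eta$ and $h_{k+1}V_k=\eta(t_k+R^{-2})V_k\le2n\eta$. Summing by parts, and using $h_{k+1}-h_k\le\eta h_{k+1}$,
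\[
\Delta\le h_1V_0+\sum_{k=1}^{N-1}(h_{k+1}-h_k)V_k\le\eta+2n\eta^2N\le\frac{10\,nL^2}N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By Lemma~\ref{lem:disc}, Pinsker's inequality and the choice of $N$,
\begin{equation}\label{eq:tv}
\dTV(P,Q)\le\sqrt{3nL^2/N}\le\min\bigl\{\epsilon,\ \sqrt{3n}\,L\delta/R^2\bigr\}.
\end{equation}
This proves the accuracy claim.

To apply Lemma~\ref{lem:blocks}, note that $D_k=\frac{h_k}2\norm{f_{k-1}-f_{a(k)}}^2$. So $\sum_kD_k\le F/2$, where
\[
F=\sum_{k=1}^Nh_k\max_{(k-m)_+\le a<k}\norm{f_{k-1}-f_a}^2
\]
is a function of the sequence alone. We first bound its mean under $P$. Let $i=(k-m)_+$. The triangle inequality, Doob's inequality and the orthogonality of martingale increments give
\[
\E_P\max_{i\le a<k}\norm{f_{k-1}-f_a}^2\le4\,\E_P\max_{i\le a<k}\norm{f_a-f_i}^2\le16\sum_{i<j<k}d_j .
\]
Each $d_j$ appears for at most $m$ values of $k$, and for those $h_k\le(1+\eta)^mh_j=e^{mL/N}h_j\le e^2h_j$. Therefore $\E_PF\le16e^2m\Delta=O(L\sqrt n)$.

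All values of $f$ lie within distance $R$ of $\E W$, so $0\le F\le4R^2t_N=4R^2/\delta$. By \eqref{eq:tv},
\[
\E_QF\le\E_PF+\frac{4R^2}\delta\,\dTV(P,Q)=O(L\sqrt n).
\]
Lemma~\ref{lem:blocks} now gives $\E K\le\lceil N/m\rceil+8\,\E_QF=O(L\sqrt n)$. There are $4\,\E K$ attempts in expectation, and each takes two rounds and at most $m+1$ queries. The expected totals are $O(L\sqrt n)$ rounds and $O(mL\sqrt n)=O(N)$ queries.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABC26} N.~Anari, C.~Baronio, CJ~Chen, A.~Haqi, F.~Koehler, A.~Li and T.-D.~Vuong. Parallel sampling via autospeculation. STOC 2026, 1168--1179. arXiv:2511.07869.

\bibitem{AGR24} N.~Anari, R.~Gao and A.~Rubinstein. Parallel sampling via counting. STOC 2024.

\bibitem{BDDD24} J.~Benton, V.~De~Bortoli, A.~Doucet and G.~Deligiannidis. Nearly $d$-linear convergence bounds for diffusion models via stochastic localization. ICLR 2024.

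\bibitem{CBI23} C.~Chen, S.~Borgeaud, G.~Irving, J.-B.~Lespiau, L.~Sifre and J.~Jumper. Accelerating large language model decoding with speculative sampling. arXiv:2302.01318.

\bibitem{CH13} N.~Chen and Z.~Huang. Localization and exact simulation of Brownian motion-driven stochastic differential equations. \emph{Mathematics of Operations Research} 38, 2013.

\bibitem{DGGD25} V.~De~Bortoli, A.~Galashov, A.~Gretton and A.~Doucet. Accelerated diffusion models via speculative sampling. ICML 2025.

\bibitem{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{American Journal of Mathematics} 97, 1975.

\bibitem{HDSA25} H.~Hu, A.~Das, D.~Sadigh and N.~Anari. Diffusion models are secretly exchangeable: parallelizing DDPMs via autospeculation. ICML 2025.

\bibitem{JS03} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.

\bibitem{JVV86} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoretical Computer Science} 43, 1986.

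\bibitem{LKM23} Y.~Leviathan, M.~Kalman and Y.~Matias. Fast inference from transformers via speculative decoding. ICML 2023.

\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications} 19, 2008.

\bibitem{MGM06} I.~Murray, Z.~Ghahramani and D.~MacKay. MCMC for doubly-intractable distributions. UAI 2006.

\bibitem{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.

\bibitem{RP25} G.~Reeves and H.~D.~Pfister. Information-theoretic proofs for diffusion sampling. arXiv:2502.02305.

\bibitem{SHDD26} A.~Soen, H.~Husain, V.~De~Bortoli and A.~Doucet. Accelerating speculative diffusions via block verification. arXiv:2606.13426.

\bibitem{SML24} Z.~Sun, U.~Mendlovic, Y.~Leviathan, A.~Aharoni, J.~H.~Ro, A.~Beirami and A.~T.~Suresh. Block verification accelerates speculative decoding. arXiv:2403.10444.

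\bibitem{ZLDG26} S.~Zhang, X.~Li, Q.~Di and Q.~Gu. Query-efficient rejection sampling for parallel masked diffusion. arXiv:2610.22238.

\end{thebibliography}

\end{document}
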